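\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\m}{\mathfrak m}
\newcommand{\Rees}{\mathcal R}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\begin{document}

\title{Projective dimension of Koszul symmetric and Rees algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

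\begin{abstract}
We prove that a Koszul algebra defined by $g$ quadrics has projective dimension at most $g$ if it is the symmetric algebra of a module over a polynomial ring, or the Rees or multi-Rees algebra of equigenerated ideals in a polynomial ring. For these algebras, this answers the projective dimension part of a question of Avramov, Conca and Iyengar. The bound is sharp, holds over every field, and needs no Gr\"obner basis. The proof replaces a partial Koszul complex by a canonical algebra of alternating forms. We show that this algebra is again Koszul, and that this forces its generators to have large common isotropic subspaces.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}

Let $S$ be a standard graded polynomial ring over a field $k$, and let $I\subset S$ be minimally generated by $g$ quadrics. The algebra $R=S/I$ is \emph{Koszul} if $k$ has a linear free resolution over $R$. When the quadrics are monomials, $R$ is Koszul and the Taylor resolution bounds its Betti numbers over $S$ by binomial coefficients. Avramov, Conca and Iyengar \cite[Question 6.5]{ACI} asked whether the Koszul property alone gives this bound.

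\begin{question}\label{q:ACI}
If $R$ is Koszul, is $\beta_i^S(R)\leq\binom gi$ for all $i$? In particular, is $\pd_SR\leq g$?
\end{question}

The answer is positive when $I$ has a quadratic Gr\"obner basis, and more generally when $R$ is a quotient of such an algebra by a regular sequence of linear forms. Not every Koszul algebra arises in this way; see Conca's survey \cite{Conca}. Boocher, Hassanzadeh and Iyengar \cite{BHI} settled the case $g\leq3$, Mantero and Mastroeni \cite{MM} the case $g=4$, and Mastroeni \cite{Mas} the case of almost complete intersections. For arbitrary ideals of quadrics, Ananyan and Hochster \cite{AH} gave a bound on the projective dimension that is exponential in $g$. Linear bounds were obtained in height two by Huneke, Mantero, McCullough and Seceleanu \cite{HMMS}, and recently in height three by Greif, Mantero and McCullough \cite{GMM}.

\smallskip

Symmetric algebras and Rees algebras are a rich source of Koszul algebras. Their Koszulness has been studied extensively, because it forces all powers of the underlying module or ideal to have linear resolutions \cite{Blum,BC}. In this paper we prove the inequality $\pd_SR\leq g$ for both families, with no restriction on $g$, on the height of $I$, or on the field. We do not settle Question \ref{q:ACI} for arbitrary Koszul algebras; Section \ref{subsec:open} says what is left.

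\subsection{Main results}

Let $P=k[y_1,\dots,y_m]$ and $S=P[x_1,\dots,x_e]$, with the bigrading $\deg x_i=(1,0)$ and $\deg y_j=(0,1)$. We consider two kinds of quotients of $S$.

\smallskip

{\bf Symmetric algebras:} $R=\Sym_P(E)$, where $E$ is the cokernel of a matrix of linear forms over $P$. These are exactly the algebras $S/I$ with $I$ generated by bilinear forms.

\smallskip

{\bf Rees algebras:} $R=\Rees(J_1,\dots,J_s)=P[J_1t_1,\dots,J_st_s]$, where each $J_i\subset P$ is a nonzero proper ideal generated by forms of one degree. The variables $x$ correspond to minimal generators of the $J_i$. The usual Rees algebra is the case $s=1$.

\smallskip

In both cases let $f_1,\dots,f_{g_1}$ be a basis of the bilinear forms in $I$, and put
\[
r=\rk\Big(\frac{\partial f_i}{\partial x_j}\Big),\qquad
\tau=\rk\Big(\frac{\partial f_i}{\partial x_j}\ \Big|\ \frac{\partial f_i}{\partial y_l}\Big).
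\]
Thus $r\leq\tau\leq g_1\leq g$. We write $\mu(J)$ for the minimal number of generators of an ideal $J$, and $\ell(J)$ for its analytic spread.

\begin{theorem}[= Theorems \ref{thm:sym} and \ref{thm:rees}]\label{thm:intro}
Let $R=S/I$ be a Koszul algebra defined by $g$ quadrics over any field.
\begin{enumerate}
\item If $R=\Sym_P(E)$, then $\pd_SR\leq\tau\leq g$.
\item If $R=\Rees(J_1,\dots,J_s)$, then
$\pd_SR\leq\tau+\sum_{i=1}^s\big(\mu(J_i)-\ell(J_i)\big)\leq g$.
\end{enumerate}
\end{theorem}

The value $g$ is attained in both families, for every $g$. Without the Koszul hypothesis, part (1) fails already for three bilinear forms. When $E$ has projective dimension one we determine all the total Betti numbers: they are exactly $\binom gi$, whether or not $R$ is a complete intersection (Corollary \ref{cor:pd1}).

\subsection{Depth of blowup algebras and of powers}

By the Auslander--Buchsbaum formula, Theorem \ref{thm:intro} says that $\depth R\geq\dim S-g$. In particular, Krull's bound $\hgt\mathfrak p\leq g$ holds for all associated primes $\mathfrak p$ of $I$, including the embedded ones. The main step of the proof also limits how fast the depth of the powers can fall.

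\begin{theorem}[= Corollary \ref{cor:powers}]
Let $q\geq1$.
\begin{enumerate}
\item If $\Sym_P(E)$ is Koszul, then
$\pd_P\Sym^q(E)\leq q+\beta_1(E)-\beta_0(E)+\rk E$.
\item If $\Rees(J)$ is Koszul, then
$\pd_PJ^q\leq q+\beta_1(J)-\beta_0(J)+1$.
\end{enumerate}
\end{theorem}

In each case the constant added to $q$ is the rank of the second syzygy module.

\subsection{Strategy of the proof}

Suppose that $\Tor^S_p(R,k)$ is nonzero in bidegree $(a,b)$. We bound $a$ and $p-a$ separately. For a symmetric algebra we show $a\leq r$. For a Rees algebra there is a correction term, which is controlled by the regularity of the fiber rings. The heart of the paper is the second bound,
\begin{equation}\label{eq:key}
p-a\leq\tau-r .
\end{equation}

To prove it, we first take Koszul homology with respect to the variables $y$ alone. Each homology class has a unique representative whose coefficients do not involve $y$. These representatives form an algebra $B$ of alternating forms on $k^m$ that depend polynomially on $x$. We show that $B$ is Koszul for the grading by the degree in $x$.

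\smallskip

Now fix a value of $x$ and a general vector $\zeta\in k^m$. Let $N$ be the space of vectors orthogonal to $\zeta$ for all the $2$-forms among the generators of $B$. Its codimension is at most $\tau-r$. The key point is that $N$ is \emph{isotropic} for all these forms. This is false for an arbitrary family of $2$-forms, for instance for a single symplectic form in four variables. In our situation a failure would produce a linear functional on the generators that respects the quadratic relations of $B$ and does not kill all nilpotent generators. As $B$ has no other relations, this is impossible. It follows that each generator of $B$ involves at most one coordinate along $N$, and \eqref{eq:key} comes from counting the remaining coordinates.

\smallskip

The linearity of the strands of a bigraded Koszul algebra is due to Blum \cite{Blum}. Our regularity estimate for fiber rings combines minimal models, as used in \cite{ACI}, with big Cohen--Macaulay modules, in the manner of Evans and Griffith \cite{EG}. It is close in spirit to the theorem of Bruns \cite{Bruns} on products in Koszul homology.

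\subsection{What remains open}\label{subsec:open}

Our argument uses the bigrading in an essential way, since the two bounds come from two different partial Koszul complexes. It does not apply to a general Koszul algebra. Moreover, for the algebras of Theorem \ref{thm:intro} we prove $\beta_i^S(R)\leq\binom gi$ only for $i>g$, except in the case of Corollary \ref{cor:pd1}. The bound \eqref{eq:key} holds whenever the fiber ring is geometrically reduced, so it is also available for Rees algebras of modules. There we lack a good enough bound on $a$.

\subsection{Organization of the paper}

Section \ref{sec:setup} fixes notation and recalls the facts about bigraded Koszul algebras that we need. Section \ref{sec:tools} contains two tools: a regularity estimate and some linear algebra. In Section \ref{sec:B} we construct the algebra $B$ and prove the isotropy statement. The main theorems are deduced in Section \ref{sec:main}, and Section \ref{sec:examples} illustrates them with examples.

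\section{Bigraded Koszul algebras}\label{sec:setup}

Extending the field changes neither Betti numbers, nor ranks, nor the Koszul property, and it commutes with forming symmetric and Rees algebras. We therefore assume from now on that $k$ is algebraically closed.

\smallskip

Let $X=k^e$ and $Y=k^m$, with coordinates $x_1,\dots,x_e$ and $y_1,\dots,y_m$. Put $Q=k[x]$, $P=k[y]$ and $S=Q\otimes_kP$. For a bigraded module $M$ we write
\[
M_{(a,*)}=\bigoplus_bM_{(a,b)},\qquad M_{(*,b)}=\bigoplus_aM_{(a,b)} .
\]
A bigraded quotient of $S$ is called Koszul if it is Koszul for the total degree. The regularity of a graded $Q$-module $M$ is $\reg_QM=\sup\{j-i:\Tor_i^Q(M,k)_j\neq0\}$, and similarly over $P$.

\smallskip

We use the following result \cite[Proposition 1.4]{OHH}.

\begin{theorem}\label{thm:retract}
If $R'$ is a graded algebra retract of a Koszul algebra $R$, then $R'$ is Koszul and has a linear free resolution as an $R$-module.
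\end{theorem}

It applies to the retracts $R_{(*,0)}$ and $R_{(0,*)}$ of a bigraded Koszul algebra. The next lemma is a form of Blum's theorem on strands \cite{Blum}. We include the short proof.

\begin{lemma}\label{lem:strands}
Let $R$ be a bigraded Koszul quotient of $S$. Then for all $a,b\geq0$,
\[
\reg_QR_{(*,b)}\leq\reg_QR_{(*,0)},\qquad \reg_PR_{(a,*)}\leq\reg_PR_{(0,*)} .
\]
\end{lemma}

\begin{proof}
By symmetry we only treat the first inequality, and we use induction on $b$. Let $F$ be the minimal bigraded $R$-free resolution of $A=R_{(*,0)}$. By Theorem \ref{thm:retract}, $F_n$ is a sum of modules $R(-a',-b')$ with $a'+b'=n$. The complex $F_{(*,0)}$ is a minimal $A$-free resolution of $A$. So for $n\geq1$ we have $b'\geq1$, and hence $a'\leq n-1$.

For $b\geq1$ we have an exact sequence of $Q$-modules
\[
\cdots\to(F_2)_{(*,b)}\to(F_1)_{(*,b)}\to R_{(*,b)}\to0 .
\]
The term $(F_n)_{(*,b)}$ is a sum of modules $R_{(*,b-b')}(-a')$, so by induction its regularity is at most $\reg_QA+n-1$. It sits in position $n-1$ of this resolution of $R_{(*,b)}$. The inequality follows.
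\end{proof}

\begin{definition}
A \emph{Koszul $P$-algebra} is a Koszul algebra $R=S/I$ such that $I$ is generated by forms of bidegrees $(1,1)$ and $(2,0)$. Its \emph{fiber ring} is $A=R_{(*,0)}$. We denote by $V(A)\subseteq X$ the zero set of the kernel of $Q\to A$.
\end{definition}

For such an algebra $R_{(0,*)}=P$. A Koszul symmetric algebra is a Koszul $P$-algebra with fiber ring $Q$. A Koszul Rees algebra is a Koszul $P$-algebra whose fiber ring is a subring of $P[t_1,\dots,t_s]$. In both cases the fiber ring is reduced.

\begin{notation}\label{not:ranks}
Let $f_1,\dots,f_{g_1}$ be a basis of $I_{(1,1)}$, and consider the bilinear map
\[
\varphi=(f_1,\dots,f_{g_1}):X\times Y\to k^{g_1}.
\]
As $\xi$ ranges over $X$ and $\zeta$ over $Y$, put
\[
r=\max\dim\varphi(X,\zeta),\qquad r'=\max\dim\varphi(\xi,Y),
\]
\[
\tau=\max\dim\big(\varphi(X,\zeta)+\varphi(\xi,Y)\big).
\]
The numbers $r$ and $\tau$ agree with those in the introduction. The matrix $(\partial f_i/\partial x_j)$ minimally presents the $P$-module $E=R_{(1,*)}$, so
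\begin{equation}\label{eq:r}
\beta_0(E)=e,\qquad\beta_1(E)=g_1,\qquad r=e-\rk E .
\end{equation}
\end{notation}

\section{Regularity of fiber rings and alternating forms}\label{sec:tools}

\subsection{Regularity of fiber rings}

This subsection is needed only for Rees algebras. We use two standard results.

\smallskip

First, let $A=Q/\mathfrak a$ be Koszul, with $\mathfrak a$ generated by quadrics. It has a graded \emph{minimal model} $Q[Z]\to A$. This is a $Q$-free resolution which is a dg algebra, freely generated by a set $Z=\bigsqcup_{n\geq1}Z_n$ of exterior variables in odd homological degrees and polynomial variables in even ones. The number of variables in $Z_n$ of internal degree $j$ is the deviation $\varepsilon_{n+1,j}(A)$. The deviations are the exponents in the product expansion of the graded Poincar\'e series of $k$ over $A$. As $A$ is Koszul, every variable in $Z_n$ has internal degree $n+1$. See \cite[\S\S7.1--7.2]{Avr}, and \cite{AP,ACI} for the graded setting.

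\smallskip

Second, by Hochster's theorem \cite{Hochster}, in the form of \cite[Corollary 8.5.3]{BH}, every Noetherian local ring containing a field has a \emph{balanced big Cohen--Macaulay module} $M$. This means that $M\neq\m M$ and that every system of parameters is an $M$-regular sequence.

\begin{lemma}\label{lem:reg}
Let $A=Q/\mathfrak a$ be a Koszul domain, where $\mathfrak a$ is generated by quadrics and has height $c$. Then $\reg_QA\leq c$.
\end{lemma}

\begin{proof}
Let $\m$ be the graded maximal ideal, and let $M$ be a balanced big Cohen--Macaulay module over $A_\m$. We first check that
\begin{equation}\label{eq:flat}
\Tor_i^Q(A,M)=0\quad\text{for }i>c .
\end{equation}
Put $Q'=Q_\m$, and let $\mathfrak q$ be a prime of $Q'$ with residue field $k(\mathfrak q)$. If $\mathfrak q\not\supseteq\mathfrak a$, then $M_{\mathfrak q}=0$. Otherwise $\mathfrak q$ contains part of a system of parameters of $A_\m$ of length $\hgt\mathfrak q-c$, and this is a weak $M_{\mathfrak q}$-sequence. Now $\Tor^{Q'}(k(\mathfrak q),M)$ is the Koszul homology of $M_{\mathfrak q}$ on $\hgt\mathfrak q$ generators of $\mathfrak qQ'_{\mathfrak q}$. So it vanishes in degrees greater than $c$, by \cite[Theorem 1.6.16]{BH}.

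Suppose that \eqref{eq:flat} fails. Choose a prime $\mathfrak q$ maximal among those with $\Tor_i^{Q'}(Q'/\mathfrak q,M)\neq0$ for some $i>c$. For $h\notin\mathfrak q$, the module $Q'/(\mathfrak q,h)$ has a filtration by quotients of $Q'$ by larger primes. Hence $h$ acts bijectively on $\Tor_i^{Q'}(Q'/\mathfrak q,M)$. This module therefore equals its localization $\Tor_i^{Q'}(k(\mathfrak q),M)=0$, a contradiction. This proves \eqref{eq:flat}.

\smallskip

Let $Q[Z]$ be the minimal model of $A$. A product of $q$ variables of $Z$ that has homological degree $i$ has internal degree $i+q$. So the complex $k[Z]=k\otimes_QQ[Z]$ is the direct sum of the subcomplexes $k[Z]^{(q)}$ spanned by products of $q$ variables, and
\[
H_i\big(k[Z]^{(q)}\big)=\Tor^Q_i(A,k)_{i+q}.
\]
In $A[Z]=A\otimes_QQ[Z]$ the variables of $Z_1$ are cycles, so the differential never lowers the number of variables in a product. Thus the $A$-span $C$ of the products of more than $c$ variables is a subcomplex. It consists of free $A$-modules, and $C_i=0$ for $i\leq c$.

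Choose $u\in M\setminus\m M$. The chain map
\[
C\to A[Z]\otimes_AM,\qquad z\mapsto z\otimes u,
\]
is null-homotopic, because by \eqref{eq:flat} its target is exact in degrees greater than $c$. Compose with an $A$-linear map $M\to k$ that sends $u$ to $1$. We obtain an $A$-linear null-homotopy of the natural map $C\to k[Z]$, and it factors through $C/\m C=\bigoplus_{q>c}k[Z]^{(q)}$. The inclusion of this direct summand in $k[Z]$ is therefore null-homotopic. So the summand is exact, which is the claim.
\end{proof}

\subsection{Alternating forms}

We regard $\bigwedge^jY^*$ as the space of alternating $j$-linear forms on $Y$, and write $\iota_v$ for contraction with $v\in Y$. The first lemma is a classical fact about spaces of matrices of bounded rank; compare \cite{Flanders}.

\begin{lemma}\label{lem:generic}
Let $w:Y\times Y\to W$ be a bilinear map, and choose $\zeta\in Y$ so that $w(\zeta,-)$ has the largest possible rank. If $w(\zeta,v)=0$, then $w(Y,v)\subseteq w(\zeta,Y)$.
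\end{lemma}

\begin{proof}
Let $w(\zeta,v_1),\dots,w(\zeta,v_n)$ be a basis of $w(\zeta,Y)$, and suppose that $w(u,v)$ is not in their span. The vectors
\[
w(\zeta+tu,v_1),\ \dots,\ w(\zeta+tu,v_n),\ w(u,v)
\]
are independent for $t=0$, hence for some $t\neq0$. The last one equals $t^{-1}w(\zeta+tu,v)$. So $w(\zeta+tu,-)$ has rank greater than $n$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:count}
Let $N\subseteq Y$ be a subspace of codimension $\kappa$. Let $\omega_i\in\bigwedge^{j_i}Y^*$, for $1\leq i\leq q$, be forms with $\omega_1\wedge\dots\wedge\omega_q\neq0$.
\begin{enumerate}
\item If $\iota_v\omega_i=0$ for all $i$ and all $v\in N$, then $\sum j_i\leq\kappa$.
\item If $\iota_v\iota_{v'}\omega_i=0$ for all $i$ and all $v,v'\in N$, then $\sum j_i\leq\kappa+q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Extend a basis of $N$ to a basis of $Y$, and expand the forms in the dual basis. Call a dual basis vector \emph{special} if it is dual to one of the basis vectors of $N$. Exactly $\kappa$ of them are not special. In case (1) no monomial of $\omega_i$ has a special factor, and in case (2) each has at most one. A nonzero monomial of the product thus has at most $\kappa$ factors in the first case, and at most $\kappa+q$ in the second.
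\end{proof}

\section{The algebra of linear cycles}\label{sec:B}

Throughout this section $R$ is a Koszul $P$-algebra with fiber ring $A$. Let
\[
K=R\otimes_k\textstyle\bigwedge Y^*
\]
be the Koszul complex of $y_1,\dots,y_m$ on $R$. We denote its exterior generators by $\eta_1,\dots,\eta_m$. They have homological degree $1$ and bidegree $(0,1)$, and $\partial\eta_i=y_i$.

\begin{definition}
The \emph{algebra of linear cycles} of $R$ is $B=\bigoplus_{q,j}B_{q,j}$, where
\[
B_{q,j}=\big\{z\in A_q\otimes_k\textstyle\bigwedge^jY^*\ :\ \partial z=0\text{ in }K\big\}.
\]
We put $B_q=\bigoplus_jB_{q,j}$.
\end{definition}

This is a subalgebra of $K$ with zero differential. It contains $A$, and $B_0=k$. An element of $B_{q,j}$ has homological degree $j$ and bidegree $(q,j)$. Contractions anticommute with $\partial$, so $\iota_v$ maps $B_{q,j}$ to $B_{q,j-1}$.

\begin{lemma}\label{lem:qis}
The inclusion $B\to K$ is a quasi-isomorphism. In particular $B_{q,j}\cong\Tor_j^P(R_{(q,*)},k)$.
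\end{lemma}

\begin{proof}
Since $R_{(0,*)}=P$, Lemma \ref{lem:strands} gives $\reg_PR_{(q,*)}\leq0$. Hence $H_j(K)$ is concentrated in the bidegrees $(q,j)$. In such a bidegree $K_j$ equals $A_q\otimes\bigwedge^jY^*$ and $K_{j+1}$ vanishes. The homology there is $B_{q,j}$.
\end{proof}

\begin{corollary}\label{cor:tor}
The space $\Tor_p^S(R,k)_{(a,b)}$ is a subquotient of
\[
\textstyle\bigwedge^{p-b}X^*\otimes_kB_{a+b-p,\,b}.
\]
\end{corollary}

\begin{proof}
The Koszul complex of $x_1,\dots,x_e$ with coefficients in $K$ computes $\Tor^S(R,k)$. As $B\to K$ is a $Q$-linear quasi-isomorphism, we may replace $K$ by $B$. The displayed space is the part of the resulting complex in homological degree $p$ and bidegree $(a,b)$.
\end{proof}

Next we show that $B$ inherits the Koszul property.

\begin{proposition}\label{prop:koszul}
The graded associative algebra $B=\bigoplus_qB_q$ is Koszul. In particular, it is generated by $B_1$, and its ideal of relations is generated by the kernel of the multiplication map $B_1\otimes B_1\to B_2$.
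\end{proposition}

\begin{proof}
Let $F$ be the minimal bigraded $R$-free resolution of $P=R/(x)$. Since $K$ is a bounded complex of free $R$-modules, there are quasi-isomorphisms of dg $K$-modules
\[
F\otimes_RK\longrightarrow P\otimes_RK\longrightarrow k .
\]
The source is semifree over $K$. A quasi-isomorphism of augmented dg algebras induces an isomorphism on differential Tor; see \cite[\S6]{FHT}. So Lemma \ref{lem:qis} gives bigraded isomorphisms
\[
H\big(k\otimes_B^{\mathbf L}k\big)\cong H\big(k\otimes_K^{\mathbf L}k\big)\cong H(F\otimes_Rk)=\Tor^R(P,k).
\]
The left side is the homology of the bar construction of $B$. Because $B$ has zero differential, this is the ordinary bar complex of the algebra $B$, up to the usual change of signs. A bar of length $n$ and bidegree $(q,j)$ has total homological degree $n+j$. Thus the ordinary Tor groups of $B$ satisfy
\[
\Tor^B_n(k,k)_{(q,j)}\cong\Tor^R_{n+j}(P,k)_{(q,j)} .
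\]
By Theorem \ref{thm:retract} the right side vanishes unless $n+j=q+j$, that is, unless $n=q$. So $B$ is Koszul. The cases $n=1$ and $n=2$ give the statements about generators and relations \cite[Chapter 1, \S5]{PP}.
\end{proof}

Each point $\xi\in V(A)$ gives an algebra homomorphism
\[
B\to\textstyle\bigwedge Y^*,\qquad z\mapsto z_\xi ,
\]
by evaluating the coefficients at $\xi$. We come to the main step.

\begin{theorem}\label{thm:isotropy}
Fix $\xi\in V(A)$. Define an alternating map $w:Y\times Y\to B_{1,2}^*$ by $w(u,v)(z)=z_\xi(u,v)$. Choose $\zeta\in Y$ so that $w(\zeta,-)$ has the largest possible rank, and let $N$ be its kernel. Then
\[
\iota_v\iota_{v'}z_\xi=0\qquad\text{for all }z\in B_1\text{ and }v,v'\in N .
\]
\end{theorem}

\begin{proof}
Since $B_1$ is closed under contractions, it is enough to treat $z\in B_{1,2}$. Fix $v,v'\in N$. Define a linear map $\lambda:B_1\to k$ by $\lambda(z)=z_\xi(v,v')$ on $B_{1,2}$, and by $\lambda=0$ on $B_{1,j}$ for $j\neq2$. We have to show that $\lambda=0$.

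By Lemma \ref{lem:generic} there is $u\in Y$ with $w(v,v')=w(\zeta,u)$. So all $z\in B_{1,2}$ satisfy
\begin{equation}\label{eq:two}
z_\xi(\zeta,v)=z_\xi(\zeta,v')=0,\qquad z_\xi(\zeta,u)=z_\xi(v,v')=\lambda(z).
\end{equation}
Let $z\in B_{1,j}$ with $j\geq3$, and apply \eqref{eq:two} to its contractions. We see that $z_\xi$ vanishes on every list of vectors that contains $\zeta$ and one of $v,v'$. For $j=3$ we also get
\[
z_\xi(u,v,v')=z_\xi(u,\zeta,u)=0 .
\]
Hence the forms coming from $B_{1,3}$ vanish on any three of the vectors $\zeta,u,v,v'$, and those coming from $B_{1,4}$ vanish on all four.

Define $\Phi:B_2\to k$ by $\Phi(z)=z_\xi(\zeta,u,v,v')$ on $B_{2,4}$, and by $\Phi=0$ on $B_{2,j}$ for $j\neq4$. We claim that
\begin{equation}\label{eq:product}
\Phi(zz')=2\,\lambda(z)\lambda(z')\qquad\text{for all }z,z'\in B_1 .
\end{equation}
Take $z\in B_{1,j}$ and $z'\in B_{1,j'}$. If $j+j'\neq4$, both sides are zero by definition. If $j+j'=4$ and $j\neq2$, both sides are zero by the previous paragraph. If $j=j'=2$, the expansion of $(z_\xi\wedge z'_\xi)(\zeta,u,v,v')$ has six terms. Four of them pair $\zeta$ with $v$ or $v'$, and vanish by \eqref{eq:two}. The other two are
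\[
z_\xi(\zeta,u)\,z'_\xi(v,v')+z_\xi(v,v')\,z'_\xi(\zeta,u)=2\,\lambda(z)\lambda(z').
\]
This proves \eqref{eq:product}.

\smallskip

Suppose that the characteristic is not $2$. By \eqref{eq:product}, the functional $\lambda\otimes\lambda$ vanishes on the kernel of $B_1\otimes B_1\to B_2$. By Proposition \ref{prop:koszul}, $\lambda$ extends to an algebra homomorphism $B\to k$. Every element of $B_{1,2}$ is nilpotent, since $\bigwedge^jY^*=0$ for $j>m$. Therefore $\lambda=0$.

\smallskip

Suppose that the characteristic is $2$. Proposition \ref{prop:koszul} gives $B_2=B_1B_1$, so $\Phi=0$ by \eqref{eq:product}. Let $z=\sum_{i<j}z_{ij}\eta_i\eta_j\in B_{1,2}$, and consider its divided square
\[
z^{(2)}=\sum_{h<i<j<l}(z_{hi}z_{jl}-z_{hj}z_{il}+z_{hl}z_{ij})\,\eta_h\eta_i\eta_j\eta_l .
\]
In any Koszul complex one has $\partial(z^{(2)})=z\,\partial z$. Thus $z^{(2)}\in B_{2,4}$. The number $\Phi(z^{(2)})$ is the Pfaffian of $z_\xi$ on the vectors $\zeta,u,v,v'$, which equals $\lambda(z)^2$ by \eqref{eq:two}. Again $\lambda=0$.
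\end{proof}

\section{Bounds for the projective dimension}\label{sec:main}

We now compare the subspace $N$ with the ranks of Notation \ref{not:ranks}. Since $A_1=X^*$, the form $z_\xi$ is defined for every $\xi\in X$ when $z\in B_1$.

\begin{lemma}\label{lem:cycle}
Let $z\in B_{1,j}$ with $j\geq1$, and let $v_2,\dots,v_j\in Y$. There is a linear functional $\psi$ on $k^{g_1}$ such that
\[
z_\xi(v,v_2,\dots,v_j)=\psi\big(\varphi(\xi,v)\big)\qquad\text{for all }\xi\in X,\ v\in Y .
\]
\end{lemma}

\begin{proof}
After contracting with $v_2,\dots,v_j$ we may assume $j=1$. An element $\sum c_{il}x_i\eta_l$ is a cycle exactly when $\sum c_{il}x_iy_l$ lies in $I_{(1,1)}$, which is spanned by the components of $\varphi$.
\end{proof}

\begin{theorem}\label{thm:bounds}
Let $R$ be a Koszul $P$-algebra with reduced fiber ring.
\begin{enumerate}
\item If $B_{q,j}\neq0$, then $j\leq r'$ and $j\leq q+\tau-r$.
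\item If $\Tor_p^S(R,k)_{(a,b)}\neq0$, then $b\leq\min(p,r')$ and $p\leq a+\tau-r$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The case $q=0$ is clear. For $q\geq1$, Proposition \ref{prop:koszul} provides elements $z_i\in B_{1,j_i}$ with $\sum j_i=j$ and $z_1\cdots z_q\neq0$. This product lies in $A\otimes\bigwedge^jY^*$, and $A$ is reduced. So there is a point $\xi\in V(A)$ with
\[
(z_1)_\xi\wedge\dots\wedge(z_q)_\xi\neq0 .
\]
By Lemma \ref{lem:cycle}, each $(z_i)_\xi$ is killed by contraction with the kernel of $\varphi(\xi,-)$. That kernel has codimension at most $r'$, so $j\leq r'$ by Lemma \ref{lem:count}(1).

For the second inequality, let $w$ be as in Theorem \ref{thm:isotropy}. Choose $\zeta\in Y$ such that $w(\zeta,-)$ has the largest possible rank and $\dim\varphi(X,\zeta)=r$. Both conditions hold on nonempty open subsets of $Y$. Let $N=\ker w(\zeta,-)$. We claim that $N$ contains
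\[
N'=\{v\in Y:\varphi(\xi,v)\in\varphi(X,\zeta)\}.
\]
Indeed, let $z\in B_{1,2}$. By Lemma \ref{lem:cycle} there is a functional $\psi$ with $z_{\xi'}(v,\zeta)=\psi(\varphi(\xi',v))$ for all $\xi'\in X$ and $v\in Y$. Setting $v=\zeta$ shows that $\psi$ vanishes on $\varphi(X,\zeta)$. Hence $z_\xi(v,\zeta)=0$ for $v\in N'$, as claimed.

The codimension of $N'$ is
\[
\dim\big(\varphi(\xi,Y)+\varphi(X,\zeta)\big)-\dim\varphi(X,\zeta)\leq\tau-r .
\]
So $N$ has codimension at most $\tau-r$. Theorem \ref{thm:isotropy} and Lemma \ref{lem:count}(2) now give $j\leq q+\tau-r$.

\smallskip

(2) By Corollary \ref{cor:tor} we have $p\geq b$ and $B_{a+b-p,\,b}\neq0$. Apply (1) with $q=a+b-p$ and $j=b$.
\end{proof}

\begin{corollary}\label{cor:powers}
If $\Sym_P(E)$ is Koszul, then
\[
\pd_P\Sym^q(E)\leq q+\beta_1(E)-\beta_0(E)+\rk E .
\]
If $\Rees(J)$ is Koszul, then $\pd_PJ^q\leq q+\beta_1(J)-\beta_0(J)+1$.
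\end{corollary}

\begin{proof}
Lemma \ref{lem:qis} and Theorem \ref{thm:bounds}(1) give $\pd_PR_{(q,*)}\leq q+g_1-r$. Now use \eqref{eq:r}.
\end{proof}

For a symmetric algebra the two sets of variables can be interchanged. This supplies the bound on $a$.

\begin{theorem}\label{thm:sym}
Let $I$ be minimally generated by $g$ bilinear forms, and suppose that $R=S/I$ is Koszul. If $\Tor_p^S(R,k)_{(a,b)}\neq0$, then
\[
a\leq r,\qquad b\leq r',\qquad 0\leq p-a\leq\tau-r,\qquad 0\leq p-b\leq\tau-r' .
\]
In particular $\pd_SR\leq\tau\leq g$.
\end{theorem}

\begin{proof}
The ring $R$ is a Koszul $P$-algebra with fiber ring $Q$. It is also a Koszul $Q$-algebra with fiber ring $P$. Interchanging $x$ and $y$ swaps $r$ and $r'$ and preserves $\tau$. Applying Theorem \ref{thm:bounds}(2) to both structures gives all the inequalities. Finally, $p=a+(p-a)\leq r+(\tau-r)=\tau$.
\end{proof}

\begin{corollary}\label{cor:pd1}
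Let $R=\Sym_P(E)$ be a Koszul algebra defined by $g$ quadrics. If $\pd_PE\leq1$, then $\beta_i^S(R)=\binom gi$ for all $i$.
\end{corollary}

\begin{proof}
The presentation matrix of $E$ is injective, so $r=\tau=g$. Let $G$ be the minimal bigraded $S$-free resolution of $R$. By Theorem \ref{thm:sym}, all generators of $G_p$ have degree $p$ in $x$. Let $L$ be the fraction field of $P$. Then $G\otimes_PL$ is a graded free resolution over $L[x]$ whose $p$-th term is generated in degree $p$, so it is minimal. It resolves the quotient of $L[x]$ by $g$ independent linear forms. Hence it is a Koszul complex on $g$ elements.
\end{proof}

For Rees algebras we bound $a$ by treating one ideal at a time.

\begin{theorem}\label{thm:rees}
Let $J_1,\dots,J_s\subset P$ be nonzero proper ideals, each generated by forms of one degree. If $R=\Rees(J_1,\dots,J_s)$ is a Koszul algebra defined by $g$ quadrics, then
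\[
\pd_SR\leq\tau+\sum_{i=1}^s\big(\mu(J_i)-\ell(J_i)\big)\leq g .
\]
\end{theorem}

\begin{proof}
Put $e_i=\mu(J_i)$. Let $Q_i\subseteq Q$ be the polynomial ring on the $e_i$ variables that correspond to the generators of $J_i$. The rings $S$ and $R$ are $\mathbb Z^{s+1}$-graded. We write a degree as $(a_1,\dots,a_s,b)$, where $a_i$ is the degree in the variables of $Q_i$.

Let $A_i$ be the image of $Q_i$ in $R$. It is the fiber ring of $J_i$, a domain of dimension $\ell(J_i)$. So its defining ideal has height $c_i=e_i-\ell(J_i)$. It is a retract of $R$, hence Koszul, and Lemma \ref{lem:reg} gives $\reg_{Q_i}A_i\leq c_i$.

Apply Lemma \ref{lem:strands} to the bigrading that separates the variables of $Q_i$ from all the other variables of $S$. It shows that $R$ is a direct sum of finitely generated graded $Q_i$-modules of regularity at most $c_i$. As $R$ is a domain, these modules have positive depth, and so projective dimension at most $e_i-1$. Therefore the Koszul complex of $R$ on the variables of $Q_i$ is exact in all degrees with $a_i>e_i-1+c_i$. The remaining variables of $S$ preserve $a_i$. It follows that $\Tor^S(R,k)$ vanishes in these degrees as well.

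Now suppose that $\Tor_p^S(R,k)$ is nonzero in degree $(a_1,\dots,a_s,b)$, and put $a=\sum a_i$. The module $R_{(1,*)}\cong\bigoplus J_i$ has rank $s$, so $r=\sum(e_i-1)$ by \eqref{eq:r}. By the previous paragraph, $a\leq r+\sum c_i$. Theorem \ref{thm:bounds}(2) gives
\[
p\leq a+\tau-r\leq\tau+\sum c_i .
\]
By Krull's height theorem, $A_i$ has at least $c_i$ independent quadratic relations. For different $i$ they have different multidegrees, and none of them is bilinear in $x$ and $y$. Hence $g\geq g_1+\sum c_i\geq\tau+\sum c_i$.
\end{proof}

\begin{remark}
Both theorems are sharp. The ideal $x_1(y_1,\dots,y_g)$ has height one and defines a Koszul algebra of projective dimension $g$. For the Koszul algebra defined by $(x_1,\dots,x_e)(y_1,\dots,y_m)$, the projective dimension and $\tau$ both equal $e+m-1$, while $g=em$. The multi-Rees algebra of the ideals $(y_1,y_2),\dots,(y_{2g-1},y_{2g})$ is a complete intersection of $g$ quadrics.
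\end{remark}

\section{Examples}\label{sec:examples}

We first follow the argument in a case where everything can be computed. Let $m\geq2$, let $X$ have coordinates $x_0,\dots,x_m$, and put
\[
I=(x_0y_1,\ \dots,\ x_0y_m,\ f),\qquad f=x_1y_1+\dots+x_my_m .
\]
These $g=m+1$ forms are a Gr\"obner basis for any term order in which $x_1y_1$ is the leading term of $f$. So $R$ is Koszul. Here $r=2$, $r'=m$ and $\tau=m+1$.

\smallskip

{\bf Linear cycles:} The module $E$ is the direct sum of $k$ and a module of projective dimension one. Hence the generators of $B$ are
\[
B_{1,0}=X^*,\qquad B_{1,1}=x_0Y^*\oplus k\cdot\sum x_i\eta_i,\qquad B_{1,j}=x_0\textstyle\bigwedge^jY^*\quad(j\geq2).
\]

\smallskip

{\bf The isotropic subspace:} At a point $\xi$ with $x_0\neq0$, the elements of $B_{1,2}$ give all alternating $2$-forms on $Y$. So $N$ is the line through $\zeta$. It is isotropic, and its codimension is $m-1=\tau-r$.

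\smallskip

{\bf The resolution:} We have $x_0(y_1,\dots,y_m):f=(x_0)$, and the resulting mapping cone is minimal for degree reasons. Apart from $\Tor_0$, it has $\binom mp$ generators of bidegree $(1,p)$ in homological degree $p$, for $1\leq p\leq m$. There are two further generators: one of bidegree $(1,1)$ in homological degree $1$, and one of bidegree $(2,1)$ in homological degree $2$. The last one attains the bound $a\leq r$. The generator of bidegree $(1,m)$ attains the bounds $b\leq r'$ and $p-a\leq\tau-r$.

\medskip

The next example shows what Theorem \ref{thm:isotropy} rules out. Let $(x_{ij})$ be a generic alternating $m\times m$ matrix, and let $I$ be generated by the $m$ forms $f_i=\sum_jx_{ij}y_j$. Then $r=m-1$ and $\tau\leq m$. Up to a scalar, the only relation $\sum l_if_i=0$ with linear forms $l_i\in P$ is $\sum y_if_i=0$. So $B_{1,2}$ is spanned by the single cycle
\[
z=\sum_{i<j}x_{ij}\eta_i\eta_j .
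\]
For general $\xi$ and $\zeta$ the space $N$ is a hyperplane. It is isotropic for $z_\xi$ only when $m\leq3$. Thus $S/I$ is not Koszul for $m\geq4$, over any field. Corollary \ref{cor:powers} fails here too: the nonzero cycle $z^{(2)}$ shows that $\pd_P\Sym^2(E)\geq4$, whereas the bound would be $3$.

\medskip

Finally, the Koszul hypothesis cannot be removed from the inequality $\pd_SR\leq g$ itself. Let $S=k[x_1,x_2,y_1,y_2]$ and
\[
I=(x_1y_1,\ x_1y_2+x_2y_1,\ x_2y_2).
\]
The class of $x_1y_2$ in $S/I$ is nonzero and is annihilated by all four variables. So $S/I$ has depth zero and projective dimension $4$, although $g=3$.

\end{document}
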